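\documentclass{amsart}

\usepackage[all]{xy}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\MMod}[1]{\text{-}\mathrm{Mod}_{\cat{#1}}}
\newcommand{\SpcK}{\Spc(\cat K)}
\newcommand{\SpcL}{\Spc(\cat L)}
\newcommand{\cZ}{\cat{Z}}
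\newcommand{\unit}{\mathbf{1}}
\newcommand{\inv}{^{-1}}
\newcommand{\potimes}[1]{^{\otimes #1}}
\newcommand{\SET}[2]{\big\{\,#1\,\big|\,#2\,\big\}}

\begin{document}

\title[Minimal primes and descent]{Minimal primes and descent in tensor-triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balmer's descent-up-to-nilpotence theorem, which presents the spectrum of a tensor-triangulated category as a coequalizer attached to a separable extension. The proof links every point of a fiber to one minimal prime of that fiber. It needs neither Incomparability nor induction on the degree, and it removes the hypothesis that the degree be finite.

\bigbreak

Nous donnons une preuve courte du th\'eor\`eme de descente \`a nilpotence pr\`es de Balmer, qui d\'ecrit le spectre d'une cat\'egorie triangul\'ee tensorielle comme un co\'egalisateur associ\'e \`a une extension s\'eparable. La preuve relie chaque point d'une fibre \`a un m\^eme premier minimal de celle-ci. Elle n'utilise ni l'incomparabilit\'e ni de r\'ecurrence sur le degr\'e, lequel peut \^etre infini.
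\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------------------------------------
\section*{Introduction}

A common way to describe a spectrum is to cover it by a simpler one and to record which points get identified. Commutative algebra supplies the model.

\begin{Thm*}[Descent along integral extensions]
For an integral extension of commutative rings $R\subset A$, the diagram
\[
\Spec(A\otimes_RA)\rightrightarrows\Spec(A)\to\Spec(R)
\]
is a coequalizer of topological spaces.
\end{Thm*}

Indeed, the right-hand map is a closed surjection, and two points with the same image come from a single point of $\Spec(A\otimes_RA)$, because a tensor product of field extensions is non-zero.

Balmer~\cite{Balmer16} proved the analogous theorem in tensor-triangular geometry (tt-geometry) and deduced from it a generalization of Quillen Stratification~\cite{Quillen71}. Having no residue fields at his disposal, he linked any two points of a fiber by first proving \emph{Incomparability}: there are no proper inclusions between the primes of a fiber. This is the hardest step of his proof. It goes by induction on the degree of the extension, an invariant constructed in~\cite{Balmer14}.

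We show that this step can be omitted. A coequalizer only depends on the equivalence relation \emph{generated} by the links, so it suffices to link all the points of a fiber to a single one. If that one is a minimal prime of the fiber, the links come directly from the projection formula and base change.

%------------------------------------------------------------------------------
\section{Statement of results}

Let $\cat K$ be a tt-category and $A$ a tt-ring in~$\cat K$, that is, a commutative separable ring object. Extension-of-scalars along the unit $\eta:\unit\to A$ and along the homomorphisms $1\otimes\eta$ and $\eta\otimes 1$ from $A$ to $A\otimes A$ induces continuous maps on spectra, which we call $\varphi$, $\varphi_1$ and~$\varphi_2$ respectively.

\begin{Thm}
\label{thm:main}%
For every tt-ring $A$ in a tt-category~$\cat K$, the map $\varphi$ has image $\supp(A)\subseteq\SpcK$, and the diagram
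\[
\xymatrix{\Spc(A\potimes{2}\MMod{K})\ \ar@<.2em>[r]^-{\varphi_1} \ar@<-.2em>[r]_-{\varphi_2}
& \ \Spc(A\MMod{K}) \ar[r]^-{\varphi}
& \supp(A)}
\]
is a coequalizer of topological spaces.
\end{Thm}

One calls $A$ \emph{nil-faithful} if every morphism $f$ with $A\otimes f=0$ satisfies $f\potimes{n}=0$ for some $n\geq1$.

\begin{Cor}[Descent-up-to-nilpotence]
\label{cor:nil}%
If $A$ is a nil-faithful tt-ring, then $\varphi:\Spc(A\MMod{K})\to\SpcK$ is the coequalizer of $\varphi_1$ and~$\varphi_2$ in topological spaces.
\end{Cor}

With the additional hypothesis that $A$ has finite degree, the corollary is the main theorem of~\cite{Balmer16} (Theorems~1.3 and~3.19 there), and Theorem~\ref{thm:main} is~\cite[Thm.\,3.14]{Balmer16}. That hypothesis is a real restriction, since G\'omez~\cite{Gomez23} has constructed tt-rings of infinite degree.

The proofs are in Section~\ref{se:main}. They rely only on the basic facts about primes and modules listed in Section~\ref{se:recall}, and assume no result of~\cite{Balmer16}. Our ingredients do originate in that paper, however. Lemma~\ref{lem:image} is~\cite[Thm.\,3.4\,(b)]{Balmer16}, with a condensed form of the same proof. Proposition~\ref{prop:link} combines the base-change argument of~\cite[Lem.\,3.8]{Balmer16} with the choice of a minimal prime, a device which occurs inside the induction step of~\cite[Thm.\,3.10]{Balmer16}. Our contribution is the observation that the theorem follows at this point. This dispenses with the decomposition $A\otimes A\simeq A\times A'$, the splitting tower and the degree, the analysis of degree one, the Going-Up and Incomparability theorems, and the weakly cartesian squares of~\cite[Cor.\,3.12]{Balmer16}.

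The closest later work that we know of is due to Barthel, Castellana, Heard, Naumann, Pol and Sanders~\cite[Thm.\,C]{BCHNPS}. They treat compact commutative algebras, not necessarily separable, in a rigidly-compactly generated tt-$\infty$-category. Through lattices of ideals and Stone duality they obtain a coequalizer of \emph{spectral} spaces. To identify it with the topological coequalizer for separable algebras of finite degree, they appeal to Balmer's theorem.

Section~\ref{se:appl} contains three complements, none of which is needed for the results above. In finite degree, Balmer also proves that the fibers of $\varphi$ are finite and discrete and that any two of their points are linked in one step. We recover this in a few lines (Corollary~\ref{cor:finite}). In infinite degree, we show that Incomparability is false (Example~\ref{exa:comparable}), so a proof of Theorem~\ref{thm:main} has to avoid it. Finally, our argument shows that the coequalizer of~\cite[Thm.\,C]{BCHNPS} is always topological (Theorem~\ref{thm:compact}).

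%------------------------------------------------------------------------------
\section{Recalling spectra and tt-rings}
\label{se:recall}%

\begin{Conv}
Our setting is that of~\cite{Balmer16}. A \emph{tt-category} is essentially small, idempotent-complete and triangulated in the sense of~\cite[\S\,5]{Balmer11}, with a symmetric monoidal structure that is exact in each variable. We assume neither rigidity nor a model. A \emph{tt-functor} is an exact symmetric monoidal functor. Collections of objects are taken up to isomorphism, and $x\leq y$ means that $x$ is a direct summand of~$y$.
\end{Conv}

\begin{Rem}
\label{rem:spc}%
A \emph{prime} of $\cat K$ is a thick $\otimes$-ideal whose complement is \emph{$\otimes$-multiplicative}, meaning that it contains $\unit$ and is closed under~$\otimes$. The primes are the points of the space $\SpcK$ of~\cite{Balmer05}. Its closed subsets are the sets
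\[
\cZ(S)=\SET{\cat P\in\SpcK}{\cat P\cap S=\varnothing}
\]
for all collections of objects~$S$, and $\supp(a)=\cZ(\{a\})$. Adding to $S$ the unit and all finite tensor products of its members does not change~$\cZ(S)$, so every closed subset is given by a $\otimes$-multiplicative~$S$. The closure of a point~$\cat P$ consists of the primes contained in~$\cat P$. A tt-functor $F:\cat K\to\cat L$ induces the continuous map $\Spc(F):\SpcL\to\SpcK$ given by $\cat Q\mapsto F\inv(\cat Q)$.
\end{Rem}

\begin{Lem}[{\cite[Lem.\,2.2]{Balmer05}}]
\label{lem:exist}%
A thick $\otimes$-ideal which is disjoint from a $\otimes$-multiplicative collection~$T$ is contained in a prime which is disjoint from~$T$.
\end{Lem}

\begin{Def}
A \emph{tt-ring} in $\cat K$ is a commutative ring object $(A,\mu,\eta)$ whose multiplication $\mu:A\otimes A\to A$ has a section as a morphism of $A,A$-bimodules.
\end{Def}

\begin{Not}
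\label{not:FU}%
For a tt-ring $A$, the category $\cat L:=A\MMod{K}$ of $A$-modules in~$\cat K$ is a tt-category. Its tensor is $\otimes_A$, which we also write~$\otimes$. The free-module functor $F:\cat K\to\cat L$ is a tt-functor, the forgetful functor $U:\cat L\to\cat K$ is exact, and $UFa=A\otimes a$. For $x\in\cat L$ and $a\in\cat K$ we have
\begin{gather}
\label{eq:sep}%
x\leq FUx\,,\\
\label{eq:proj}%
U(x\otimes Fa)\cong Ux\otimes a\,.
\end{gather}
The first relation holds because separability splits the counit, and the second is the projection formula. See~\cite{Balmer11} and~\cite[\S\,1, Prop.\,1.2]{Balmer14}. We set $\varphi=\Spc(F)$.
\end{Not}

\begin{Not}
\label{not:F12}%
Let $\cat L_2:=A\potimes{2}\MMod{K}$. Extension-of-scalars along $1\otimes\eta$ and $\eta\otimes1$ gives tt-functors $F_1,F_2:\cat L\to\cat L_2$, and we set $\varphi_i=\Spc(F_i)$. Since $F_1F\cong F_2F$, we have $\varphi\varphi_1=\varphi\varphi_2$.

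An object of $\cat L_2$ carries two commuting actions of~$A$. Viewing it as an object of~$\cat L$ through the $i$-th action identifies $\cat L_2$ with the category of modules over the tt-ring $FA$ in~$\cat L$. The free-module functor is then $F_i$, and the forgetful functor $U_i:\cat L_2\to\cat L$ retains the $i$-th action. Moreover,
\begin{equation}
\label{eq:bc}%
U_2F_1\cong FU\,.
\end{equation}
Indeed, both functors send $x$ to the object $Ux\otimes A$, with $A$ acting on the right-hand factor. See~\cite[Rems.\,1.4--1.6]{Balmer14}.
\end{Not}

%------------------------------------------------------------------------------
\section{Descent through minimal primes}
\label{se:main}%

In this section $A$ is an arbitrary tt-ring in a tt-category~$\cat K$.

\begin{Lem}
\label{lem:image}%
If $S\subseteq\cat L$ is $\otimes$-multiplicative then $\varphi(\cZ(S))=\cZ(US)$. In particular, $\varphi$ is a closed map with image~$\supp(A)$.
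\end{Lem}

\begin{proof}
Let $\cat Q\in\cZ(S)$ and $s\in S$. As $s\notin\cat Q$, we get $FUs\notin\cat Q$ from~\eqref{eq:sep}, that is, $Us\notin\varphi(\cat Q)$. Thus $\varphi(\cat Q)\in\cZ(US)$.

Conversely, let $\cat P\in\cZ(US)$. The thick subcategory $\cat J:=U\inv(\cat P)$ is a $\otimes$-ideal, since for $x\in\cat J$ and $y\in\cat L$ we have
\[
U(x\otimes y)\leq U(x\otimes FUy)\cong Ux\otimes Uy\in\cat P.
\]
It is disjoint from the $\otimes$-multiplicative collection $T:=\SET{s\otimes Fa}{s\in S,\ a\notin\cat P}$, since $U(s\otimes Fa)\cong Us\otimes a$ is a product of two objects outside~$\cat P$. Lemma~\ref{lem:exist} gives a prime $\cat Q\supseteq\cat J$ disjoint from~$T$. Taking $a=\unit$ shows that $\cat Q\in\cZ(S)$, and taking $s=\unit$ shows that $\varphi(\cat Q)\subseteq\cat P$. Finally, if $a\in\cat P$ then $UFa=A\otimes a\in\cat P$, so $Fa\in\cat J\subseteq\cat Q$. Hence $\varphi(\cat Q)=\cat P$.

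The formula shows that $\varphi$ is closed (Remark~\ref{rem:spc}), and $S=\{\unit\}$ gives its image.
\end{proof}

\begin{Prop}
\label{prop:link}%
Let $\cat M$ and $\cat Q$ be primes in the same fiber of~$\varphi$, with $\cat M$ minimal for inclusion in that fiber. Then there exists $\cat R\in\Spc(\cat L_2)$ such that $\varphi_1(\cat R)=\cat M$ and $\varphi_2(\cat R)=\cat Q$.
\end{Prop}

\begin{proof}
Let $S=\cat L\smallsetminus\cat M$. By Lemma~\ref{lem:image}, the prime $F\inv(\cat Q)=\varphi(\cat M)$ is disjoint from~$US$. Therefore
\[
\cat Q\in\cZ(FUS)=\cZ(U_2F_1S)=\varphi_2(\cZ(F_1S)),
\]
by~\eqref{eq:bc} and by Lemma~\ref{lem:image} for the tt-ring $FA$ in~$\cat L$. So $\cat Q=\varphi_2(\cat R)$ for a prime $\cat R$ disjoint from $F_1S$. This disjointness says that $\varphi_1(\cat R)\subseteq\cat M$. Since $\varphi\varphi_1(\cat R)=\varphi\varphi_2(\cat R)=\varphi(\cat M)$, minimality gives $\varphi_1(\cat R)=\cat M$.
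\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We know that $\varphi\varphi_1=\varphi\varphi_2$ and that $\varphi$ is closed with image $\supp(A)$. Let $f:\SpcL\to W$ be a continuous map such that $f\varphi_1=f\varphi_2$.

The intersection of a non-empty chain of primes is prime, and $F\inv$ preserves intersections. By Zorn's Lemma, each non-empty fiber of $\varphi$ thus has a minimal element~$\cat M$. For any $\cat Q$ in that fiber, Proposition~\ref{prop:link} provides $\cat R$ with
\[
f(\cat Q)=f\varphi_2(\cat R)=f\varphi_1(\cat R)=f(\cat M).
\]
So $f$ is constant on fibers, and $f=g\varphi$ for a unique map $g:\supp(A)\to W$. This $g$ is continuous, because $g\inv(C)=\varphi(f\inv(C))$ is closed for every closed $C\subseteq W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
It remains to check the standard fact that $\supp(A)=\SpcK$; compare~\cite[Prop.\,3.15]{Balmer16}. Choose a distinguished triangle $J\xrightarrow{\xi}\unit\xrightarrow{\eta}A\to\Sigma J$. The morphism $A\otimes\eta$ has the retraction~$\mu$, so $A\otimes\xi=0$ and hence $\xi\potimes{n}=0$ for some $n\geq1$. Suppose that $A$ lies in a prime~$\cat P$. Then $\xi$ becomes invertible under the tensor functor $\cat K\to\cat K/\cat P$, and so does the zero morphism $\xi\potimes{n}:J\potimes{n}\to\unit$. This gives $\unit\in\cat P$, a contradiction.
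\end{proof}

\begin{Rem}
Choosing an $\cat M$ in each non-empty fiber and an $\cat R$ for each $\cat Q$ defines maps of sets $m:\supp(A)\to\SpcL$ and $r:\SpcL\to\Spc(\cat L_2)$ such that
\[
\varphi\, m=\id,\qquad \varphi_2\,r=\id,\qquad \varphi_1\,r=m\,\varphi.
\]
So the underlying diagram of sets is a split coequalizer~\cite[\S\,VI.6]{MacLane98}. The use of~\eqref{eq:bc} to split a fork is familiar from Beck's theory of monads; compare the split equalizer of localizing ideals in~\cite[Thm.\,A]{BCHNPS}. Minimal primes allow us to perform the splitting on points.
\end{Rem}

%------------------------------------------------------------------------------
\section{Applications}
\label{se:appl}%

The degree now enters for the first time. We use two of its properties: a tt-ring of degree~$0$ is zero, and if $A$ has finite degree $d\geq1$ then $FA\simeq\unit\times A'$ for a tt-ring $A'$ of degree $d-1$ in~$\cat L$. See~\cite[Def.\,3.4 and Thm.\,3.6]{Balmer14}. The following statement and the idea of inducting on~$d$ are Balmer's~\cite[Thm.\,3.10 and Cor.\,3.12]{Balmer16}.

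\begin{Cor}
\label{cor:finite}%
If $A$ has finite degree~$d$, then every fiber of $\varphi$ is discrete with at most $d$ points. In particular, Incomparability holds, and any two points of a fiber are of the form $\varphi_1(\cat R)$ and $\varphi_2(\cat R)$ for a single $\cat R\in\Spc(\cat L_2)$.
\end{Cor}

\begin{proof}
We use induction on $d$, for all tt-categories at once. If $d=0$ then $\SpcL$ is empty. If $d\geq1$, the decomposition $FA\simeq\unit\times A'$ identifies $\varphi_1$ with the map
\[
\SpcL\sqcup\Spc(A'\MMod{L})\longrightarrow\SpcL
\]
given by the identity and by the map associated to~$A'$. By induction, the fibers of $\varphi_1$ are discrete with at most $d$ points.

Let $X$ be a non-empty fiber of~$\varphi$, and let $\cat M\in X$ be minimal, hence closed in~$X$. Then $\varphi_1\inv(\cat M)$ is closed in $\varphi_1\inv(X)=\varphi_2\inv(X)$. As $\varphi_2$ is closed by Lemma~\ref{lem:image}, it restricts to a closed map $\varphi_1\inv(\cat M)\to X$, which is onto by Proposition~\ref{prop:link}. So $X$ is also discrete with at most $d$ points. Every point of $X$ is therefore minimal, and Proposition~\ref{prop:link} gives the last assertion.
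\end{proof}

\begin{Exa}
\label{exa:comparable}%
Incomparability can fail in infinite degree. Let $V$ be a discrete valuation ring with uniformizer~$t$, and let $\cat D=\mathrm{D}^{\mathrm{perf}}(V)$. Following G\'omez~\cite{Gomez23}, take $\cat K=\prod_{n\geq1}\cat D$ and $A=(\unit^{\times n})_{n\geq1}$. Then $\cat L=\prod_{I}\cat D$, where $I=\SET{(n,i)}{1\leq i\leq n}$, and $(Fa)_{n,i}=a_n$.

For $x\in\cat D$, let $e(x)$ be the least $e\geq0$ such that $t^e\,\mathrm{H}^*(x)=0$, or $\infty$ if there is none. The function $e$ is invariant under suspension, is subadditive on triangles, and turns direct sums into maxima. It turns tensor products into minima, since every object of $\cat D$ is a finite sum of shifted cyclic modules.

Fix a non-principal ultrafilter $\mathfrak u$ on the positive integers. For an integer $c\geq0$ and a function $g:\mathbb Z_{\geq1}\to[0,\infty]$ with $\lim_{\mathfrak u}g=\infty$, put
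\[
E(c,g)=\SET{(n,i)\in I}{c<i<g(n)}.
\]
These sets are non-empty and their family is closed under finite intersections, so they all belong to an ultrafilter $\mathfrak v$ on~$I$. By the properties of~$e$, the formula
\[
\cat Q_k=\SET{x\in\cat L}{\text{for some $c\geq1$, }\ e(x_{n,i})\leq c\,i^k\text{ for $\mathfrak v$-almost all $(n,i)$}}
\]
defines two primes $\cat Q_0\subseteq\cat Q_1$. They are distinct, as $(V/t^i)_{n,i}$ lies only in~$\cat Q_1$.

Now suppose that $Fa\in\cat Q_1$, with constant~$c$, and let $g(n)=e(a_n)/c$. We cannot have $\lim_{\mathfrak u}g=\infty$, since the inequality $g(n)\leq i$ would then fail on $E(0,g)\in\mathfrak v$. Hence $e(a_n)$ is bounded on some $N\in\mathfrak u$. The set of $(n,i)$ with $n\in N$ belongs to~$\mathfrak v$, being $E(0,h)$ for $h$ equal to $\infty$ on $N$ and to $0$ elsewhere. So $Fa\in\cat Q_0$. This proves that $\varphi(\cat Q_0)=\varphi(\cat Q_1)$.
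\end{Exa}

In the setting of~\cite{BCHNPS}, module categories are available without separability, and our proof carries over.

\begin{Thm}
\label{thm:compact}%
Let $\cat C$ be a rigidly-compactly generated tt-$\infty$-category and let $A$ be a commutative algebra in~$\cat C$ whose underlying object is compact. Then
\[
\Spc(\Mod_{A\otimes A}(\cat C)^c)\rightrightarrows\Spc(\Mod_A(\cat C)^c)\to\supp(A)
\]
is a coequalizer of topological spaces, where $(-)^c$ denotes the compact objects.
\end{Thm}

\begin{proof}
Let $\cat K$, $\cat L$ and $\cat L_2$ be the homotopy categories of compact objects in $\cat C$, $\Mod_A(\cat C)$ and $\Mod_{A\otimes A}(\cat C)$. Then $\cat L$ is generated by $F(\cat K)$ as a thick subcategory, so compactness of $A$ ensures that $U$ sends $\cat L$ to~$\cat K$. The formulas~\eqref{eq:proj} and~\eqref{eq:bc} hold as usual, and the algebra $FA$ in $\Mod_A(\cat C)$ again satisfies the hypotheses of the theorem. To repeat the proof of Theorem~\ref{thm:main}, we only have to replace its two uses of~\eqref{eq:sep}, both of which are in Lemma~\ref{lem:image}.

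First, $FUs\in\cat Q$ must imply $s\in\cat Q$. The bar resolution expresses $s$ as a colimit of the compact modules $F(A\potimes{n})\otimes FUs$, $n\geq0$, which all lie in~$\cat Q$. A compact object in the localizing subcategory generated by a set of compact objects belongs to the thick subcategory they generate~\cite[Lem.\,2.2]{Neeman92}. Hence $s\in\cat Q$.

Second, $\cat J=U\inv(\cat P)$ must be a $\otimes$-ideal. For $x\in\cat J$, the thick subcategory $\SET{y\in\cat L}{x\otimes y\in\cat J}$ contains $F(\cat K)$ by~\eqref{eq:proj}, so it is all of~$\cat L$.
\end{proof}

%------------------------------------------------------------------------------
\end{document}
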